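\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\findim}{fin.dim}
\DeclareMathOperator{\Findim}{Fin.dim}
\DeclareMathOperator{\dell}{dell}
\DeclareMathOperator{\Dell}{Dell}
\newcommand{\fidim}{\operatorname{\varphi dim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
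\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title[Syzygy Operators and the $\varphi$-Dimension]{Syzygy Operators and the Left-Right Symmetry of the $\varphi$-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any artin algebra we construct a syzygy operator and a cosyzygy operator which are adjoint to each other. Using them, we extend Sen's equality of the left and right $\varphi$-dimensions from cyclic Nakayama algebras to all syzygy-finite algebras, in particular to all representation-finite and all monomial algebras. We also prove that syzygy-finiteness is left-right symmetric, and that the $\varphi$-dimension of every artin algebra bounds its big finitistic dimension.

Without the finiteness assumption, we determine all pairs of left and right $\varphi$-dimensions: they are $(0,0)$ and all $(m,n)$ with $1\leq m,n\leq\infty$. The pair $(1,\infty)$ is attained by a local algebra of dimension nine.
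\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finitistic dimension $\findim A$ of an artin algebra $A$ is the supremum of the finite projective dimensions of finitely generated $A$-modules. Allowing arbitrary modules gives the big finitistic dimension $\Findim A$. In order to bound $\findim A$, Igusa and Todorov \cite{IT} assigned a natural number $\varphi(M)$ to every finitely generated module $M$ (see definition \ref{def phi}). The supremum
\[
\fidim A:=\sup\{\varphi(M)\mid M\text{ is a finitely generated $A$-module}\}
\]
lies between $\findim A$ and the global dimension, and it vanishes exactly when $A$ is selfinjective \cite{HL}. It can be infinite \cite{BM1,HI}, and an algebra with infinite $\findim A$ was recently announced in \cite{OAI}.

The global dimension is the same for $A$ and $A^{\op}$, whereas the finitistic dimension need not be. This raises the question of when
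\begin{equation}\label{eq symmetry}
\fidim A=\fidim A^{\op}.
\end{equation}
Sen proved \eqref{eq symmetry} for cyclic Nakayama algebras in \cite[Theorem A viii)]{Sen}. He deduced it from his syzygy filtration method, through the statements $\findim A=\findim A^{\op}$ and $\fidim A-\findim A\leq 1$ of the same theorem. Ringel \cite{Ri2} later gave another proof of the first of these. The equality \eqref{eq symmetry} is also known for radical square zero algebras \cite{LMM}, truncated path algebras \cite{BMR} and Gorenstein algebras \cite{LM}; see the survey \cite{survey}. Barrios and Mata \cite{BM2} showed that it fails in general.

In this work we prove \eqref{eq symmetry} for a class which contains all of these cases. The idea is to keep the projective cover as a term with negative sign. The operator $[M]\mapsto[\Omega M]-[P(M)]$ is then adjoint to its injective counterpart, with respect to the form given by the lengths of Hom spaces.

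Let $K(A)$ be the rational vector space with basis the indecomposable non-projective modules, and let $K_j(A)$ be the subspace spanned by the classes of the $j$-th syzygies $\Omega^jM$. We call $s_j(A):=\dim K_j(A)\in\{0,1,\ldots,\infty\}$ the \emph{$j$-th syzygy rank}. The algebra $A$ is \emph{$j$-syzygy-finite} if only finitely many indecomposable modules occur as summands of $j$-th syzygies, and \emph{syzygy-finite} if this holds for some $j$.

\begin{maintheorem}\label{thmA} Let $A$ be an artin algebra.
\begin{enumerate}[label=\roman*)]
\item\label{A rank} $s_j(A)=s_j(A^{\op})$ for every $j\geq 0$.
\item\label{A finite} $A$ is $j$-syzygy-finite if and only if $A^{\op}$ is $j$-syzygy-finite.
\item\label{A sym} If $A$ is syzygy-finite, for instance representation-finite or monomial, then
\[
\fidim A=\fidim A^{\op}=\min\{j\mid s_j(A)=s_{j+1}(A)<\infty\}.
\]
\item\label{A stat} If the chain $K_0(A)\supseteq K_1(A)\supseteq\cdots$ is eventually constant, then $\fidim A^{\op}\leq\fidim A$. If the same holds for $A^{\op}$, then the two dimensions are equal.
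\end{enumerate}
\end{maintheorem}

The case $j=1$ of \ref{A rank} and \ref{A finite} is the known correspondence between torsionless left and right modules \cite{AB,Ri1}. Part \ref{A stat} includes Gorenstein algebras. Sen's two statements on the finitistic dimension cannot be extended in the same way, since both fail for representation-finite algebras (example \ref{ex radical square zero}).

Without any assumption on $A$, the $\varphi$-dimension on one side still controls the syzygies on the other side. Let $\dell$ be the delooping level of G\'elinas \cite{Ge} and $\Dell$ the global delooping level of \cite{BLM} (see definition \ref{def dell}).

\begin{maintheorem}\label{thmB}
Every artin algebra $A$ satisfies $\Dell A^{\op}\leq\fidim A$. Consequently $\Findim A\leq\fidim A$.
\end{maintheorem}

Earlier comparisons of these invariants stay on one side and need finiteness assumptions. Barrios, Lanzilotta and Mata \cite{BLM}, following Guo and Igusa \cite{GI}, proved $\Dell A\leq\fidim A$ for syzygy-finite algebras and showed that this inequality is false in general.

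One might hope that \eqref{eq symmetry} holds whenever both sides are finite, or at least that one side is finite if the other is. Both statements are false. In fact, the symmetry of selfinjectivity is the only general relation between the two dimensions.

\begin{maintheorem}\label{thmC} Let $k$ be any field.
\begin{enumerate}[label=\roman*)]
\item\label{C local} There is a local $k$-algebra $C$ of dimension $9$ such that $\fidim C=1$ and $\fidim C^{\op}=\infty$.
\item\label{C pairs} Let $m,n\in\{0,1,\ldots,\infty\}$. An artin algebra $A$ with $\fidim A=m$ and $\fidim A^{\op}=n$ exists if and only if $m=n=0$ or $m,n\geq1$. It can be chosen to be a connected finite dimensional $k$-algebra with radical cube zero.
\end{enumerate}
\end{maintheorem}

The closest earlier result is the example of \cite{BM2}. We borrow from it the idea of using syzygies which come from Kronecker modules and attaching a tail of simple modules. To our knowledge, no algebra with finite $\varphi$-dimension on exactly one side was known.

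Section \ref{sec operators} introduces the operators and proves that they are adjoint. Theorems \ref{thmA} and \ref{thmB} are proved in section \ref{sec applications}, where we also return to Nakayama algebras. Section \ref{sec structure} contains the proof of Theorem \ref{thmC} and ends with two open questions.

\section{Syzygy Operators}\label{sec operators}

We begin by fixing notation. $A$ is an artin algebra over a commutative artinian ring $R$, and $\ell$ denotes length over $R$. Modules are finitely generated right modules unless stated otherwise. We write $P(M)$ and $I(M)$ for the projective cover and the injective envelope of $M$. The syzygy $\Omega M$ is the kernel of $P(M)\to M$, and the cosyzygy $\Sigma M$ is the cokernel of $M\to I(M)$.

Let $G=G(A)$ be the $\QQ$-vector space with basis the isomorphism classes of indecomposable modules. Every module $M$ has a class $[M]\in G$, with $[M\oplus N]=[M]+[N]$. For indecomposable $U$, let $\mu_U:G\to\QQ$ be the coordinate function of $[U]$, so that $\mu_U([M])$ is the multiplicity of $U$ as a summand of $M$.

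Let $\cP\subseteq G$ be the span of the projective modules and put $K=K(A)=G/\cP$. We use the symbol $[M]$ also for the class in $K$. The rule $L[M]=[\Omega M]$ defines a linear map $L:K\to K$, and $K_j=K_j(A)=L^jK$.

\subsection{The $\varphi$-dimension via kernels}

\begin{definition}[\cite{IT}]\label{def phi}
Let $V_M\subseteq K$ be the span of the indecomposable summands of $M$. Then
\[
\varphi(M):=\min\{n\mid \dim L^nV_M=\dim L^{n+j}V_M\text{ for all }j\geq1\}.
\]
\end{definition}

The original definition uses ranks of free abelian groups, which gives the same numbers. The following reformulation is standard; compare \cite[section 2]{BM2}.

\begin{lemma}\label{lem ascent}
The following are equivalent:
\begin{enumerate}[label=\arabic*)]
\item $\fidim A\leq n$,
\item $\ker L^n=\ker L^{n+1}$,
\item $L$ is injective on $K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(M)\leq n$ if and only if $V_M\cap\ker L^n=V_M\cap\ker L^{n+j}$ for all $j$. Every element of $K$ lies in some $V_M$. Hence 1) says that $\ker L^n=\ker L^{n+j}$ for all $j$, and this follows by induction from the case $j=1$. Statement 3) is a restatement of 2).
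\end{proof}

\subsection{The Hom form}

Define a bilinear form on $G$ by
\[
\langle[X],[Y]\rangle:=\ell(\Hom_A(X,Y)).
\]
The next lemma is due to Auslander, see \cite{Au}. We recall its proof from the existence of almost split maps \cite[chapter V]{ARS}.

\begin{lemma}\label{lem Auslander}
For each indecomposable $U$ there are $y_U,z_U\in G$ such that $\langle-,y_U\rangle=\mu_U=\langle z_U,-\rangle$. In particular, the form is nondegenerate in both variables.
\end{lemma}

\begin{proof}
Let $E\to U$ be a right almost split map with kernel $U'$. For projective $U$ we take the inclusion of $\rad U$. For every indecomposable $X$ the sequence
\[
0\to\Hom_A(X,U')\to\Hom_A(X,E)\to\Hom_A(X,U)
\]
is exact, and the image of the last map consists of the non-isomorphisms. So its cokernel is zero if $X\not\cong U$, and has length $d=\ell(\End U/\rad\End U)>0$ if $X\cong U$. Thus $y_U=([U]-[E]+[U'])/d$ works. A left almost split map gives $z_U$ in the dual way.
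\end{proof}

\subsection{Adjointness}

\begin{definition}
The \emph{syzygy operator} $T$ and the \emph{cosyzygy operator} $T'$ are the linear maps $G\to G$ given by
\[
T[M]=[\Omega M]-[P(M)],\qquad T'[M]=[\Sigma M]-[I(M)].
\]
\end{definition}

\begin{proposition}\label{prop adjoint}
$\langle Tv,w\rangle=\langle v,T'w\rangle$ for all $v,w\in G$.
\end{proposition}

\begin{proof}
For modules $X,Y$, taking lengths in the exact sequences
\begin{gather*}
0\to\Hom(X,Y)\to\Hom(P(X),Y)\to\Hom(\Omega X,Y)\to\Ext^1(X,Y)\to0,\\
0\to\Hom(X,Y)\to\Hom(X,I(Y))\to\Hom(X,\Sigma Y)\to\Ext^1(X,Y)\to0
\end{gather*}
shows that $\langle T[X],[Y]\rangle$ and $\langle[X],T'[Y]\rangle$ are both equal to
$\ell(\Ext^1(X,Y))-\ell(\Hom(X,Y))$.
\end{proof}

The extra terms in $T$ and $T'$ do not affect the invariants we are interested in.

\begin{lemma}\label{lem T versus L} For all $j,n\geq0$ we have:
\begin{enumerate}[label=\roman*)]
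\item\label{TL image} $T^jG$ is the preimage of $K_j$ in $G$. In particular $\dim T^jG=s_j(A)+\dim\cP$.
\item $\fidim A\leq n$ if and only if $\ker T^n=\ker T^{n+1}$.
\item\label{TL dual} $\dim T'^jG=s_j(A^{\op})+\dim\cP$, and $\fidim A^{\op}\leq n$ if and only if $\ker T'^n=\ker T'^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$T$ acts as $-1$ on $\cP$ and induces $L$ on $G/\cP$. Hence $T^jG$ contains $\cP$ and maps onto $K_j$, which is i).

The projection $G\to K$ is injective on $\ker T^j$, because $\ker T^j\cap\cP=0$. It maps $\ker T^j$ onto $\ker L^j$: if $T^jv=p\in\cP$, then $v-(-1)^jp\in\ker T^j$. So ii) follows from lemma \ref{lem ascent}.

The standard duality exchanges injective envelopes and projective covers. It therefore gives an isomorphism $G(A)\cong G(A^{\op})$ which carries $T'$ to the syzygy operator of $A^{\op}$. Since $A$ and $A^{\op}$ have the same number $\dim\cP$ of simple modules, iii) follows from i) and ii).
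\end{proof}

\subsection{Hom functionals}

We can now read $\fidim A^{\op}$ from the syzygies of $A$.

\begin{definition}
A linear map $K\to\QQ$ is a \emph{Hom functional} if it is induced by $\langle-,y\rangle$ for some $y\in G$ with $\langle\cP,y\rangle=0$.
\end{definition}

By lemma \ref{lem Auslander}, $\mu_U$ is a Hom functional for every indecomposable non-projective $U$.

\begin{proposition}\label{prop criterion}
$\fidim A^{\op}\leq n$ if and only if every Hom functional which vanishes on $K_{n+1}(A)$ also vanishes on $K_n(A)$.
\end{proposition}

\begin{proof}
Let $y\in G$. By nondegeneracy and proposition \ref{prop adjoint}, $T'^jy=0$ if and only if $\langle T^jG,y\rangle=0$. By lemma \ref{lem T versus L} \ref{TL image}, this means that $y$ defines a Hom functional which vanishes on $K_j$. Now apply lemma \ref{lem T versus L} \ref{TL dual}.
\end{proof}

\section{Applications of Syzygy Operators}\label{sec applications}

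We prove Theorem \ref{thmA} in the first two subsections and Theorem \ref{thmB} in the third.

\subsection{Results about syzygy ranks}

We start with statement \ref{A rank} of Theorem \ref{thmA}.

\begin{theorem}\label{thm rank}
$s_j(A)=s_j(A^{\op})$ for every artin algebra $A$ and every $j\geq0$.
\end{theorem}

\begin{proof}
Consider the bilinear form
\[
(v,w)\mapsto\langle T^jv,w\rangle=\langle v,T'^jw\rangle .
\]
By lemma \ref{lem Auslander}, its left kernel is $\ker T^j$ and its right kernel is $\ker T'^j$. So each of the spaces $G/\ker T^j\cong T^jG$ and $G/\ker T'^j\cong T'^jG$ embeds into the dual of the other. Either both are infinite dimensional, or they have the same finite dimension. The claim follows from lemma \ref{lem T versus L}, since $\dim\cP$ is finite.
\end{proof}

Statement \ref{A finite} is a consequence.

\begin{corollary}\label{cor syzygy finite}
$A$ is $j$-syzygy-finite if and only if $s_j(A)<\infty$, if and only if $A^{\op}$ is $j$-syzygy-finite.
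\end{corollary}

\begin{proof}
A subspace of $K$ is finite dimensional exactly when only finitely many basis vectors occur in its elements. The basis vectors occurring in elements of $K_j$ are the indecomposable non-projective summands of $j$-th syzygies. There are only finitely many indecomposable projectives, so the first equivalence holds. The second follows from Theorem \ref{thm rank}.
\end{proof}

\subsection{Results about the $\varphi$-dimension}

Next we prove statement \ref{A sym} of Theorem \ref{thmA}.

\begin{theorem}\label{thm symmetry}
If $A$ is syzygy-finite, then
\[
\fidim A=\fidim A^{\op}=\min\{j\mid s_j(A)=s_{j+1}(A)<\infty\}.
\]
\end{theorem}

\begin{proof}
By lemma \ref{lem ascent}, $\fidim A$ is the least $j$ such that $L$ is injective on $K_j$. We distinguish two cases.
\begin{enumerate}[label=Case \arabic*), leftmargin=*]
\item If $s_j(A)<\infty$, then $L$ is injective on $K_j$ if and only if $s_j(A)=s_{j+1}(A)$.
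\item If $s_j(A)=\infty$, then $L$ is not injective on $K_j$. Otherwise all powers of $L$ would be injective on $K_j$, as $LK_j\subseteq K_j$, and all syzygy ranks would be infinite.
\end{enumerate}
This proves the formula for $\fidim A$. By corollary \ref{cor syzygy finite} the formula also applies to $A^{\op}$, and by Theorem \ref{thm rank} it gives the same number.
\end{proof}

Representation-finite algebras are $0$-syzygy-finite. Monomial algebras are $2$-syzygy-finite, because their second syzygies are direct sums of right ideals generated by paths \cite{ZH}. So the theorem applies to both classes.

The remaining statement \ref{A stat} does not require the ranks to be finite.

\begin{theorem}\label{thm stationary}
If $K_d(A)=K_{d+1}(A)$ for some $d$, then $\fidim A^{\op}\leq\fidim A$. Equality holds if $A^{\op}$ satisfies the same assumption.
\end{theorem}

\begin{proof}
We may assume that $n=\fidim A$ is finite and, after enlarging $d$, that $d\geq n$. Given $v\in K$, choose $w$ with $L^dv=L^{d+1}w$. Then $v-Lw\in\ker L^d=\ker L^n$, so $L^nv=L^{n+1}w$. Thus $K_n=K_{n+1}$, and proposition \ref{prop criterion} gives $\fidim A^{\op}\leq n$. For the last sentence, exchange $A$ and $A^{\op}$.
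\end{proof}

If $A$ is Gorenstein of selfinjective dimension $d$, then $K_j$ is the span of the Gorenstein projective modules for all $j\geq d$. Hence Theorem \ref{thm stationary} recovers the symmetry proved in \cite{LM}.

\subsection{Results about delooping levels and finitistic dimensions}

\begin{definition}[\cite{Ge,BLM}]\label{def dell}
The delooping level of a module $M$ is the least $n$ such that $\Omega^nM$ is a summand of $\Omega^{n+1}N\oplus P$ for some module $N$ and some projective $P$. It is infinite if there is no such $n$. Its supremum over the simple modules is $\dell A$, and its supremum over all finitely generated modules is $\Dell A$.
\end{definition}

\begin{proposition}\label{prop summands}
Suppose $\fidim A^{\op}\leq n$. Let $U$ be an indecomposable non-projective summand of an $n$-th syzygy. Then $U$ is a summand of an $m$-th syzygy for every $m\geq n$.
\end{proposition}

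\begin{proof}
The Hom functional $\mu_U$ does not vanish on $K_n$. Applying proposition \ref{prop criterion} to $n,n+1,\ldots,m-1$, we see that it does not vanish on $K_m$. Hence $\mu_U([\Omega^mN])\neq0$ for some module $N$.
\end{proof}

This gives Theorem \ref{thmB}.

\begin{theorem}\label{thm Findim}
$\Findim A\leq\dell A^{\op}\leq\Dell A^{\op}\leq\fidim A$ for every artin algebra $A$.
\end{theorem}

\begin{proof}
The first inequality is G\'elinas' theorem \cite[proposition 1.3]{Ge}, and the second holds by definition. We prove the third in the equivalent form $\Dell A\leq\fidim A^{\op}$. Let $n=\fidim A^{\op}$ be finite. By proposition \ref{prop summands}, each indecomposable non-projective summand of $\Omega^nM$ is a summand of an $(n+1)$-th syzygy. Since $\Omega$ commutes with direct sums, the delooping level of $M$ is at most $n$.
\end{proof}

\subsection{Results about Nakayama algebras}

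For the algebras studied in \cite{Sen}, the equality of the two $\varphi$-dimensions comes from an equality of counts in every degree.

\begin{corollary}
Let $\Lambda$ be a Nakayama algebra. For every $j$, the number of indecomposable non-projective $j$-th syzygies equals the number of indecomposable non-injective $j$-th cosyzygies. Moreover
\[
\fidim\Lambda=\fidim\Lambda^{\op}=\Dell\Lambda=\Dell\Lambda^{\op}.
\]
\end{corollary}

\begin{proof}
The syzygy of an indecomposable $\Lambda$-module is indecomposable or zero. Hence the indecomposable non-projective $j$-th syzygies form a basis of $K_j(\Lambda)$, and dually for $\Lambda^{\op}$. The first claim is now Theorem \ref{thm rank}. These bases are finite and decrease with $j$, so $\Dell\Lambda\leq j$ if and only if $s_j(\Lambda)=s_{j+1}(\Lambda)$. Theorem \ref{thm symmetry} finishes the proof.
\end{proof}

The following well-known example (compare \cite{BLM}) shows that statements vii) and ix) of \cite[Theorem A]{Sen}, on the finitistic dimension, do not extend to representation-finite algebras.

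\begin{example}\label{ex radical square zero}
Let $n\geq1$, and let $A$ be the radical square zero algebra of the quiver $n\to\cdots\to1\to0$ with an additional loop at $0$. Its separated quiver is a union of Dynkin quivers of type $\mathbb A$, so $A$ is representation-finite. The simple modules satisfy $\Omega S_j=S_{j-1}$ for $j\geq1$ and $\Omega S_0=S_0$. Therefore $s_0>s_1$, $s_j=n+1-j$ for $1\leq j\leq n$, and $s_j=1$ for $j\geq n$. Both $\varphi$-dimensions are $n$.

Every syzygy is semisimple and no simple module is projective, so $\findim A=0$. Over $A^{\op}$, the module $P(S_0)/S_1$ has projective dimension $n$. Thus $\findim A^{\op}=n$, and the bound of Theorem \ref{thm Findim} is attained for $A^{\op}$.
\end{example}

\section{The Structure of Asymmetric Algebras}\label{sec structure}

In this section we prove Theorem \ref{thmC}. We fix a field $k$, take $R=k$, and form tensor products over $k$. We first construct two local algebras $C_0$ and $C_3$. On both, $L$ is injective but not surjective on a subspace containing all syzygies. Hom functionals detect the failure of surjectivity for $C_0$ but not for $C_3$.

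\subsection{Two functors on Kronecker modules}

A Kronecker module $N=(V,W;x,y)$ is a pair of linear maps $x,y:V\to W$ between finite dimensional spaces. We put $\dim N=\dim V+\dim W$. By Kronecker's theorem \cite[section 4.3]{Be}, the following is a complete list of the indecomposable ones, without repetitions.
\begin{enumerate}[label=\arabic*)]
\item $\sP_n$ for $n\geq0$, with bases $v_1,\ldots,v_n$ of $V$ and $w_0,\ldots,w_n$ of $W$, where $xv_i=w_{i-1}$ and $yv_i=w_i$.
\item $\sH_n$ for $n\geq1$, obtained from $\sP_n$ by setting $w_0=0$.
\item $\sI_n$ for $n\geq0$, obtained from $\sP_{n+1}$ by setting $w_0=w_{n+1}=0$.
\item $(V,V;1,t)$, where $V$ runs through the indecomposable finite dimensional $k[t]$-modules up to isomorphism.
\end{enumerate}
The simple modules are $\sP_0=(0,k)$ and $\sI_0=(k,0)$. A module has no summand $\sP_0$ if and only if $W=xV+yV$.

The first functor is the reflection
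\[
\sigma N=(V_1,V;p,q),\qquad V_1=\{(v,v')\in V^2\mid xv+yv'=0\},
\]
where $p,q$ are the two projections. By \cite{BGP}, $\sigma$ gives a bijection from the indecomposables other than $\sP_0$ to the indecomposables other than $\sI_0$. Counting dimensions shows $\sigma\sI_n\cong\sI_{n+1}$.

The second functor is $\Psi N=(V^2,W^2;x',y')$, where
\[
x'(u,v)=(xu,xv),\qquad y'(u,v)=(yv,xu).
\]

\begin{lemma}\label{lem Psi}
We have
\[
\Psi\sP_n\cong\sP_{2n}\oplus\sP_0,\qquad
\Psi\sH_n\cong\sH_{2n-1}\oplus\sP_0\oplus\sI_0,\qquad
\Psi\sI_n\cong\sI_{2n}\oplus\sI_0 .
\]
Moreover $\Psi(V,V;1,t)=(V^2,V^2;1,t')$ with $t'^2=t\oplus t$.
\end{lemma}

\begin{proof}
In $\Psi\sP_n$ put $v'_{2i-1}=(v_i,0)$, $v'_{2i}=(0,v_i)$, $w'_{2i}=(w_i,0)$ and $w'_{2i+1}=(0,w_i)$. Then $x'v'_i=w'_{i-1}$ and $y'v'_i=w'_i$ for $1\leq i\leq2n$, and $w'_{2n+1}$ spans a summand $\sP_0$. This is the first formula.

Setting $w_0=0$ removes $w'_0$ and $w'_1$. Then $v'_1$ spans a summand $\sI_0$, and the vectors $v'_i,w'_i$ with $2\leq i\leq2n$ span $\sH_{2n-1}$. For $\sI_n$ we start from $\sP_{n+1}$ and also remove $w'_{2n+2}$ and $w'_{2n+3}$. What remains is $v'_1$ and a copy of $\sI_{2n}$. Finally $t'(u,v)=(tv,u)$, which gives the last claim.
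\end{proof}

From now on let $a\in\{0,3\}$, $r=a+2$, $Z=k^r$ and
\[
\Phi N:=N^a\oplus\Psi N .
\]
There are $\alpha,\beta,\gamma,\delta\in\End_k(Z)$, independent of $N$, such that
\begin{equation}\label{eq Phi}
\Phi N=(V\otimes Z,\ W\otimes Z;\ x\otimes\alpha+y\otimes\beta,\ x\otimes\gamma+y\otimes\delta).
\end{equation}
Let $\Gamma$ be the $\QQ$-vector space with basis the indecomposable Kronecker modules. Additive functors induce linear maps on $\Gamma$, which we denote by the same letters. On the span $\Gamma_0$ of $[\sP_0]$ and $[\sI_0]$, the map $\Phi$ is multiplication by $r$.

\begin{lemma}\label{lem Phi injective}
$\Phi$ induces an injective map on $\Gamma/\Gamma_0$.
\end{lemma}

\begin{proof}
Let $a=0$. By lemma \ref{lem Psi}, each of the four families spans a $\Psi$-invariant subspace of $\Gamma/\Gamma_0$. In the first three, $\Psi$ sends distinct basis vectors to distinct basis vectors. On the fourth, $\Psi$ followed by $(V,V;1,t)\mapsto(V,V;1,t^2)$ is multiplication by $2$. So $\Psi$ is injective.

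Let $a=3$. Define a norm on $\Gamma/\Gamma_0$ by $\|\sum c_N[N]\|=\sum|c_N|\dim N$, where $N$ runs through the non-simple indecomposables. Since $\Psi$ doubles dimensions, $\|\Psi\theta\|\leq2\|\theta\|$. Hence $\|\Phi\theta\|=\|3\theta+\Psi\theta\|\geq\|\theta\|$.
\end{proof}

\subsection{The local algebras}

Let $U$ be a vector space with basis $\xi,\eta$, and let $E=(U,k;\xi^*,\eta^*)$ be the Kronecker module given by the dual basis. Write $\Phi E=(U\otimes Z,Z;\bar x,\bar y)$.

\begin{definition}
Let $C=C_a$ be the algebra $k\cdot1\oplus J$ with $J=(U\otimes Z)\oplus(Z\otimes Z)$, where
\[
c\cdot(\xi\otimes z)=\bar x(c)\otimes z,\qquad c\cdot(\eta\otimes z)=\bar y(c)\otimes z
\qquad(c\in U\otimes Z,\ z\in Z),
\]
and $Z\otimes Z$ annihilates $J$ on both sides.

For a Kronecker module $N=(V,W;x,y)$, let $F(N)$ be the $C$-module $V\oplus(W\otimes Z)$, where
\[
v\cdot(\xi\otimes z)=xv\otimes z,\qquad v\cdot(\eta\otimes z)=yv\otimes z\qquad(v\in V,\ z\in Z),
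\]
$Z\otimes Z$ acts as zero, and $J$ annihilates $W\otimes Z$.
\end{definition}

All products of three elements of $J$ vanish, so $C$ is associative. It is local of dimension $(r+1)^2$, and its radical $J$ satisfies $J^2\neq0=J^3$. By construction $J=F(\Phi E)$ as a right module. Also $F(\sI_0)=k$ is the simple module and $F(\sP_0)=k^r$.

\begin{example}
Put $\xi_i=\xi\otimes z_i$ and $\eta_i=\eta\otimes z_i$ for the standard basis $z_1,z_2$ of $k^2$. Then $C_0$ is the quotient of $k\langle\xi_1,\xi_2,\eta_1,\eta_2\rangle$ by all words of length three and the relations
\[
\xi_1\eta_i=\xi_2\xi_i,\qquad\eta_2\eta_i=\xi_1\xi_i,\qquad
\xi_2\eta_i=\eta_2\xi_i=\eta_1\xi_i=\eta_1\eta_i=0\qquad(i=1,2).
\]
\end{example}

\begin{proposition}\label{prop F} The functor $F$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item\label{F basis} The modules $F(N)$, for $N\not\cong\sP_0$ indecomposable, are indecomposable, non-projective and pairwise non-isomorphic.
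\item\label{F sub} Every submodule of $F(N)$ is isomorphic to some $F(N')$. In particular, this holds for the syzygy of any $C$-module.
\item\label{F syzygy} If $N$ has no summand $\sP_0$, then $\Omega F(N)\cong F(\Phi\sigma N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $N$ and $N'$ have no summand $\sP_0$. Then $F(N)J=W\otimes Z$, so the top of $F(N)$ is $V$, and likewise for $N'$. A homomorphism $h:F(N)\to F(N')$ induces a map $h_0:V\to V'$ on the tops. Since $J$ annihilates the radical of $F(N')$,
\[
h\big((xv+yv')\otimes z\big)=(xh_0v+yh_0v')\otimes z .
\]
So $h$ restricts to $h_1\otimes1$ on $W\otimes Z$, where $(h_0,h_1)$ is a morphism $N\to N'$. The map $h$ is invertible if and only if $(h_0,h_1)$ is, so $F(N)\cong F(N')$ implies $N\cong N'$. If $N=N'$ is indecomposable, then $(h_0,h_1)$ is invertible or nilpotent, and hence so is $h$. Thus $F(N)$ is indecomposable. It is not projective because $J^2$ annihilates it.

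ii) Let $M\subseteq F(N)$ be a submodule. Let $V'$ be its image under the projection to $V$, and put $W'=xV'+yV'$. Choose a subspace $\widetilde V\subseteq M$ which projects isomorphically onto $V'$. Then $\widetilde V\oplus(W'\otimes Z)$ is a submodule of $M$ isomorphic to $F(V',W';x,y)$. Any complement of $W'\otimes Z$ in $M\cap(W\otimes Z)$ is a semisimple direct complement of this submodule, that is, a sum of copies of $F(\sI_0)$. This proves the first claim. Syzygies are submodules of powers of $J=F(\Phi E)$, which gives the second.

iii) The multiplication map $V\otimes C\to F(N)$ is a projective cover. Identify $V\otimes U$ with $V^2$ by means of $\xi,\eta$. The kernel of the cover is
\[
(V_1\otimes Z)\oplus(V\otimes Z\otimes Z)\subseteq V\otimes J .
\]
By \eqref{eq Phi} we have $V\otimes J=F(\Phi(V\otimes E))$. Now $\sigma N$ is the Kronecker submodule $(V_1,V)$ of $V\otimes E=(V\otimes U,V)$, so the displayed kernel is $F(\Phi\sigma N)$.
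\end{proof}

Let $\cF\subseteq K(C)$ be the span of all classes $[F(N)]$. The modules in \ref{F basis} form a basis of $\cF$, and $K_1(C)\subseteq\cF$ by \ref{F sub}. The kernel of the linear map $F:\Gamma\to\cF$ is spanned by $[\sP_0]-r[\sI_0]$, so it lies in $\Gamma_0$.

Put $e_n=[F(\sI_n)]$. Lemma \ref{lem Psi} and proposition \ref{prop F} \ref{F syzygy} give
\begin{equation}\label{eq L on e}
Le_n=a\,e_{n+1}+e_{2n+2}+e_0\qquad(n\geq0).
\end{equation}
If $[F(N)]$ is any other basis vector of $\cF$, then $\sigma N$ is none of the $\sI_n$. So by the same results,
\begin{equation}\label{eq L on others}
\text{no $e_n$ with $n\geq1$ occurs in $L[F(N)]$.}
\end{equation}

\begin{proposition}\label{prop injective}
$L$ is injective on $\cF$, and $e_1\notin L\cF$.
\end{proposition}

\begin{proof}
Suppose $v\in\cF$ and $Lv=0$. Write $v=F\zeta$, where $[\sP_0]$ does not occur in $\zeta\in\Gamma$. Then $[\sI_0]$ does not occur in $\theta=\sigma\zeta$, and $F\Phi\theta=Lv=0$. Hence $\Phi\theta\in\Gamma_0$, and lemma \ref{lem Phi injective} gives $\theta\in\Gamma_0$. So $\theta=c[\sP_0]$ for some $c\in\QQ$. From $0=F\Phi\theta=cr^2[k]$ we get $\theta=0$. Since $\sigma$ is injective on the indecomposables other than $\sP_0$, we conclude $\zeta=0$ and $v=0$.

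Now let $v\in\cF$ be arbitrary. If no $e_n$ occurs in $v$, then $e_1$ does not occur in $Lv$ by \eqref{eq L on others}. Otherwise let $n$ be the largest index which occurs. By \eqref{eq L on e} and \eqref{eq L on others}, the coefficient of $e_{2n+2}$ in $Lv$ equals the coefficient of $e_n$ in $v$, so it is nonzero. In both cases $Lv\neq e_1$.
\end{proof}

\subsection{When is the opposite $\varphi$-dimension infinite}

Here $a=0$. We state the result in a form which also applies to extensions of $C_0$.

\begin{proposition}\label{prop infinite}
Let $B$ be a finite dimensional algebra having $C_0$ as a factor algebra, such that $C_0$ is a projective $B$-module. Suppose that, for some $d$, every $d$-th syzygy over $B$ has the form $F(N)\oplus M'$, where the simple $C_0$-module is not a composition factor of any $\Omega^iM'$ with $i\geq0$. Then $\fidim B^{\op}=\infty$.
\end{proposition}

\begin{proof}
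A $C_0$-module has the same projective cover and the same syzygy over $B$ as over $C_0$. Define $b_0=1$ and $b_{j+1}=2b_j+2$. By \eqref{eq L on e}, the indecomposable non-projective module $X_j=F(\sI_{b_j})$ is a summand of $\Omega^jX_0$.

We claim that $X_j$ is not a summand of any $\Omega^{j+1}F(N)$. By \eqref{eq L on e} and \eqref{eq L on others}, for $b\geq1$ the module $F(\sI_b)$ is a summand of $\Omega F(N)$ only if $b=2n+2$ for some $n$ and $F(\sI_n)$ is a summand of $F(N)$. Since $b_0$ is odd, the claim holds for $j=0$. If $X_{j+1}$ were a summand of $\Omega(\Omega^{j+1}F(N))$, then $X_j$ would be a summand of $\Omega^{j+1}F(N)$. The claim follows by induction.

Therefore $X_j$ is a summand of a $j$-th syzygy over $B$, but of no $(j+1+d)$-th syzygy. Proposition \ref{prop summands} gives $\fidim B^{\op}>j$ for every $j$.
\end{proof}

We obtain statement \ref{C local} of Theorem \ref{thmC}.

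\begin{theorem}\label{thm local}
The $9$-dimensional local algebra $C_0$ satisfies $\fidim C_0=1$ and $\fidim C_0^{\op}=\infty$.
\end{theorem}

\begin{proof}
Proposition \ref{prop infinite} applies with $B=C_0$, $d=1$ and $M'=0$, so $\fidim C_0^{\op}=\infty$. Since $L$ is injective on $\cF\supseteq K_1(C_0)$, we have $\fidim C_0\leq1$. The value zero would make $C_0$ and $C_0^{\op}$ selfinjective \cite{HL}, contradicting the first statement.
\end{proof}

\subsection{When is the opposite $\varphi$-dimension finite}

Here $a=3$. We say that a linear map $f:\cF\to\QQ$ has \emph{linear growth} if there is a constant $c$ with $|f([F(N)])|\leq c\dim F(N)$ for all $N$. Hom functionals restrict to maps of linear growth, because $\dim\Hom(M,Y)\leq\dim M\cdot\dim Y$.

\begin{proposition}\label{prop dense}
Let $a=3$, and let $f:\cF\to\QQ$ have linear growth. If $f$ vanishes on $L^j\cF$ for some $j$, then $f=0$.
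\end{proposition}

\begin{proof}
Since $\dim\Omega M\leq\dim C\cdot\dim M$, the map $f\circ L$ also has linear growth. By induction it suffices to treat $j=1$.

Put $g(N)=f([F(N)])$. Every indecomposable $N\not\cong\sI_0$ is of the form $\sigma N'$ with $N'\not\cong\sP_0$ indecomposable. Hence
\[
g(\Phi N)=f(L[F(N')])=0 .
\]
For $N=\sP_0$ this says $r^2f([k])=0$, and so $g(\Phi\sI_0)=rf([k])=0$ as well. Thus $3g(N)=-g(\Psi N)$ for every Kronecker module $N$.

Let $c_0$ be the supremum of $|g(N)|/\dim N$ over all $N\neq0$. It is finite, because $\dim F(N)\leq r\dim N$. As $\dim\Psi N=2\dim N$, we get $3c_0\leq2c_0$. So $c_0=0$ and $f=0$.
\end{proof}

\subsection{Realization of all pairs}

The one-point extension of an algebra $B$ by a module $M$ is
$\left(\begin{smallmatrix}k&M\\0&B\end{smallmatrix}\right)$.
It has one new simple module. Its indecomposable projectives are those of $B$, together with a new one whose radical is $M$. In particular, $B$-modules keep their syzygies, and $K(B)$ becomes an $L$-invariant subspace of the new space $K$.

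\begin{definition}
Let $1\leq m\leq n<\infty$ and $X=F(\sI_1)$. Starting from $C_a$, form $n$ successive one-point extensions by $X,S_1,\ldots,S_{n-1}$, where $S_j$ is the simple module created in the $j$-th step. Then form $m$ further one-point extensions by $X,S'_1,\ldots,S'_{m-1}$, where $S'_j$ is the simple module created in the $j$-th of these steps. We denote the resulting algebra by $B_a(m,n)$.
\end{definition}

This algebra is connected and has radical cube zero. The new simple modules are not projective, and
\[
\Omega S_1=\Omega S'_1=X,\qquad\Omega S_j=S_{j-1},\qquad\Omega S'_j=S'_{j-1}\qquad(j\geq2).
\]
The radical of any projective module is the direct sum of some $F(N)$ and of copies of the $S_j$ with $j<n$ and the $S'_j$ with $j<m$. The two parts have no common composition factor, so every submodule splits accordingly. By proposition \ref{prop F} \ref{F sub}, every first syzygy is therefore a direct sum of the same kind. Since $m\leq n$, it follows that
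\begin{equation}\label{eq nth syzygy}
\text{every $n$-th syzygy over $B_a(m,n)$ has the form $F(N)$.}
\end{equation}

\begin{proposition}\label{prop tails} Let $1\leq m\leq n<\infty$. Then
\begin{enumerate}[label=\roman*)]
\item $\fidim B_a(m,n)=m$ for $a=0$ and $a=3$,
\item $\fidim B_3(m,n)^{\op}=n$,
\item $\fidim B_0(m,n)^{\op}=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Consider the $L$-invariant subspaces
\[
\cW=\cF\oplus\operatorname{span}\{[S_j]\mid j<n\},\qquad
\cN=\operatorname{span}\{[S_j]-[S'_j]\mid j<m\}.
\]
We have $K_1\subseteq\cW\oplus\cN$ and $L^{m-1}\cN=0$, so $K_m\subseteq\cW$. For $v\in\cF$,
\[
L\Big(v+\sum_jc_j[S_j]\Big)=Lv+c_1e_1+\sum_{j\geq2}c_j[S_{j-1}].
\]
If this is zero, then $c_j=0$ for $j\geq2$, and proposition \ref{prop injective} gives first $c_1=0$ and then $v=0$. So $L$ is injective on $\cW$, and the $\varphi$-dimension is at most $m$ by lemma \ref{lem ascent}. It is not smaller, because $[S_m]-[S'_m]$ lies in $\ker L^m$ but not in $\ker L^{m-1}$.

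ii) Let $f$ be a Hom functional which vanishes on $K_{n+1}$. Then $f$ vanishes on $L^{n+1}\cF$, and hence on $\cF$ by proposition \ref{prop dense}. By \eqref{eq nth syzygy} it vanishes on $K_n$. Proposition \ref{prop criterion} gives the upper bound $n$. On the other hand, $S_1=\Omega^{n-1}S_n$ is not a summand of any $n$-th syzygy, again by \eqref{eq nth syzygy}. Proposition \ref{prop summands} shows that the dimension is larger than $n-1$.

iii) By \eqref{eq nth syzygy}, proposition \ref{prop infinite} applies with $d=n$ and $M'=0$.
\end{proof}

Now we can prove statement \ref{C pairs} of Theorem \ref{thmC}.

\begin{theorem}
The pairs $(\fidim A,\fidim A^{\op})$ of artin algebras are exactly $(0,0)$ and all $(m,n)$ with $1\leq m,n\leq\infty$. Each of them is attained by a connected finite dimensional $k$-algebra with radical cube zero.
\end{theorem}

\begin{proof}
The $\varphi$-dimension is zero if and only if the algebra is selfinjective \cite{HL}, and selfinjectivity is left-right symmetric. So $(0,0)$ is the only possible pair containing zero, and it is attained by $k$. For the other pairs we may assume $m\leq n$, by passing to the opposite algebra.
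\begin{enumerate}[label=Case \arabic*), leftmargin=*]
\item $n<\infty$. Take $B_3(m,n)$ and use proposition \ref{prop tails}.
\item $m<n=\infty$. Take $B_0(m,m)$ and use proposition \ref{prop tails}.
\item $m=n=\infty$. Let $B$ be the one-point extension of $C_0\times C_0^{\op}$ by the direct sum of its two simple modules. It is connected with radical cube zero. Since $K(C_0^{\op})$ is an $L$-invariant subspace of $K(B)$, Theorem \ref{thm local} and lemma \ref{lem ascent} give $\fidim B=\infty$. Every first syzygy over $B$ is a module over $C_0\times C_0^{\op}$, and its $C_0$-part is a submodule of a sum of copies of $J$ and $k$. By proposition \ref{prop F} \ref{F sub}, it has the form $F(N)\oplus M'$ with $M'$ a $C_0^{\op}$-module. Proposition \ref{prop infinite} with $d=1$ gives $\fidim B^{\op}=\infty$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Future directions}

We leave two questions open. In Theorem \ref{thm stationary}, does equality already hold when the chain $K_j(A)$ is eventually constant on one side only? For syzygy-finite algebras it does, by Theorem \ref{thm symmetry}. Secondly, does \eqref{eq symmetry} hold for all special biserial algebras? They need not be syzygy-finite, and our examples are not special biserial. In both questions, proposition \ref{prop criterion} reduces the problem to deciding whether Hom functionals distinguish $K_n$ from $K_{n+1}$.

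\end{document}
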